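\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathscr F}
\newcommand{\Nm}{\mathcal N}
\newcommand{\tN}{\widetilde N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bO}{\mathbf O}
\newcommand{\lef}{\le_{\mathrm f}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Aut}{Aut}
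\DeclareMathOperator*{\colim}{colim}

\title{The Geometric Diagonal for All Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

When a compact Lie group $G$ acts on a space $X$, it also acts on the smash power $\bigwedge_XA$ of a commutative orthogonal ring spectrum $A$. In this paper we identify the geometric fixed points of that action up to isomorphism, with no condition on the group, the subgroup or the space.

The shape of the answer can be seen in sets. Suppose that a group $N$ acts on a set $X$ and on a commutative monoid $M$, and consider finite formal sums $\sum m_xx$ with coefficients in $M$. An invariant sum is supported on finite orbits, and each orbit contributes one coefficient, fixed by the stabilizer of a point. If $N$ is finite and acts freely on $X$ and trivially on $M$, the invariant sums are just the sums indexed by the orbit set $X_N$. If $X$ has a topology, an orbit may degenerate into a smaller one, and the coefficients that collide are added. In spectra, fixed coefficients become geometric fixed points and this addition becomes the multiplicative norm.

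Brun, Dundas and Stolz proved the free case of this picture under two hypotheses. For an $\Sp$-cofibrant $A$, a free cofibrant $G$-space $X$ and a finite normal subgroup $N$, their main theorem \cite[Theorem 6.3.7]{BDS} provides a ``geometric diagonal'' isomorphism
\[\textstyle\bigwedge_{X_N}A\longrightarrow\Phi^N\bigwedge_XA,\]
provided that $N$ is \emph{orthogonally final} in $G$ and that $G$ has \emph{simplicial approximations}. They treat finite groups and tori and leave the other groups open. For the circle this is the cyclotomic structure on topological Hochschild homology, see also \cite{ABGHLM}, and for finite groups it is closely related to the diagonal of Hill, Hopkins and Ravenel \cite{HHR}. They also name three directions for further work: actions that are not free, actions on $A$, and other ground rings.

We remove both hypotheses, together with the finiteness of $N$ and the freeness of $X$, and we allow $G$ to act on $A$. Theorem~\ref{main} says that for every closed normal subgroup $N$, every $G$-space $X$ and every $\Sp$-cofibrant commutative ring $G$-spectrum $A$ there is a natural \emph{isomorphism} of commutative ring $G/N$-spectra
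\[\Delta\colon\int^{N/L}\textstyle\bigwedge_{X^L}\Phi^LA\xrightarrow{\ \cong\ }\Phi^N\bigwedge_XA .\]
The coend runs over the finite orbits $N/L$ and is formed along the norm maps. Subgroups that are not normal are covered by passing to the normalizer. No simplicial approximation is needed, because $\Delta$ can be written down one point of $X$ at a time. The one remaining hypothesis, cofibrancy of $A$, cannot be dropped (Example~\ref{counter}).

The theorem is proved for twisted smash powers. These include the left adjoint $\Nm_H^G$ of restriction to an arbitrary closed subgroup $H$, and Corollary~\ref{norms} gives
\[\Phi^N\Nm_H^GA\cong\Nm_{HN/N}^{G/N}\Phi^{H\cap N}A\]
if $H\cap N$ has finite index in $N$, and $\Phi^N\Nm_H^GA\cong\Sp$ otherwise.

The point-set functor $\Phi^N$ can have the wrong homotopy type on cofibrant commutative rings. Theorem~\ref{derived} shows that our isomorphisms do compute the derived geometric fixed points, as genuine $G/N$-spectra: always when the action is free, and after a suitable cofibrant replacement of $A$ in general. Finally, if $A$ is non-equivariant and cofibrant in the positive $q$-model structure, Theorem~\ref{power} shows that the derived geometric fixed points of a smash power are always a smash power. They are equivalent, as a genuine commutative ring $G/N$-spectrum, to $\bigwedge_YA$, where $Y$ is an explicit $G/N$-space of finite $N$-orbits in $X$.

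The closest later work is by Blumberg and Mandell. They compute geometric fixed points of symmetric powers of free spectra, give a criterion for the point-set functor to be derived, and show that it can be met by constraining the representations in the cells \cite{BM1}. We use this last idea in Section~\ref{sec:htpy}. Their multiplicative tom Dieck splitting \cite[Theorem A]{BM1} is the case of Theorem~\ref{power} where $X$ is a point and $N=G$ is finite. In \cite{BM2} they prove a splitting for compact Lie groups, again with $N=G$ and with values in non-equivariant rings. Blumberg, Hill and Mandell \cite[Section 2]{BHM} show, following Hill and Hopkins, that the derived geometric fixed points of $\bigwedge_GA$ at a subgroup of positive dimension are $\Sp$, and they record the formula at a finite subgroup as an expectation. Dotto, Malkiewich, Patchkoria, Sagave and Woo \cite[Section 4]{DMPSW} already observe that geometric fixed points do not depend on the ambient group, which is what orthogonal finality is needed for. Geometric fixed points and norms are organized into diagrams on orbit categories in \cite{Wim,BDL}. We do not treat the non-commutative norms conjectured in \cite{BHM}, on which work is announced in \cite{HJS}.

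\section*{Organization}

Section~\ref{sec:cells} describes free commutative rings as spaces of configurations and sets up an induction over cells. Section~\ref{sec:fix} constructs the norm and computes geometric fixed points of free rings. Section~\ref{sec:diag} contains the main theorem. Sections~\ref{sec:htpy} and~\ref{sec:power} are about homotopy types, and Section~\ref{sec:after} discusses other ground rings and the hypotheses on $A$.

\section*{Notation}
\begin{enumerate}
\item Spaces are compactly generated weak Hausdorff, and \emph{compact} includes Hausdorff. Groups are compact Lie groups, subgroups are closed, and representations are orthogonal and finite dimensional. We write $H\lef L$ if $H$ has finite index in $L$; there are finitely many such $H$.
\item $\bL(V,W)$ is the space of linear isometric embeddings, and $\bO(V,W)$ is the Thom space of pairs $(f,w)$ with $f\in\bL(V,W)$ and $w$ in the orthogonal complement $W-f(V)$. A \emph{spectrum} is a continuous based functor on $\bO$. A $G$-spectrum $E$ is a spectrum with a $G$-action, and $G$ acts diagonally on $E(W)$ when $W$ is a representation. Stable equivalences refer to a complete universe.
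\item A \emph{ring} is a commutative orthogonal ring spectrum, $\Com(A,B)$ is the space of ring maps, and $\E$ is the free ring functor. The smash power $\bigwedge_XA$ is the tensor of $A$ with $X$ in rings.
\item For $c>0$, let $V_c$ be $V$ with its inner product multiplied by $c$, and put $E^{(c)}(V)=E(V_c)$. This is a symmetric monoidal automorphism of the category of spectra. It changes neither the spaces of a spectrum nor its homotopy groups.
\item Throughout, $N$ is a normal subgroup of $G$ with quotient $J$, and $Q$ is a further group. We put $\Gamma=G\times Q$ and $\tN=N\times Q$, and $X$ is a $\Gamma$-space on which $Q$ acts freely. We let $\F$ be the set of subgroups $L\le\tN$ that project injectively to a subgroup $\bar L\lef N$. Ordinary smash powers are the case $Q=1$.
\end{enumerate}

\section{Semi-Free Spectra and Cells}\label{sec:cells}

All our statements will be reduced to free rings on semi-free spectra. In this section we describe those rings and carry out the reduction.

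\begin{dfn}
A \emph{$G$-sequence} $K$ is a continuous functor from inner product spaces and isometric isomorphisms to unbased $G$-spaces. It is \emph{positive} if $K(0)=\emptyset$ and \emph{compact} if $\coprod_nK(\R^n)$ is compact. The associated \emph{semi-free spectrum} is
\[\G K=\bigvee_n\bO(\R^n,-)\wedge_{O(n)}K(\R^n)_+ .\]
We let $\Sym K(W)$ be the space of \emph{configurations} in $W$, that is, of unordered tuples of pairs $(V_i,k_i)$ with $k_i\in K(V_i)$ and $W$ the orthogonal sum of the $V_i$.
\end{dfn}

A point of $\G K(W)$ other than the base point is a unique triple $(V,k,w)$ with $V\subseteq W$, $k\in K(V)$ and $w\in W-V$. The functor $\G$ preserves colimits and takes convolution products to smash products \cite[Section 2.3]{BDS}, so $\E\G K=\G\Sym K$. If $K$ is positive, the pairs in a configuration are distinct. If $K$ is also compact, each $\Sym K(W)$ is compact.

\begin{rem}\label{compact}
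Every $G$-space is the filtered colimit of its compact invariant subspaces, and similarly for sequences. Products, orbits, $\G$ and $\Sym$ commute with these colimits. They take inclusions of compact sequences (positive ones, for $\Sym$) to levelwise injections of compact spaces, hence to closed embeddings. Fixed points commute with filtered colimits of closed embeddings. This lets us assume that $K$ and $X$ are compact when proving the isomorphisms of Section~\ref{sec:fix}.
\end{rem}

\begin{dfn}
Let $K\to T$ be a map of $G$-sequences with mapping cylinder $C$, and let $\E\G K\to A$ be a map of $G$-rings. We say that $A'=A\wedge_{\E\G K}\E\G C$ arises from $A$ by \emph{attaching cells} along $K\to T$.

Let $\K$ be a class of positive sequences closed under coproducts. A $G$-ring is \emph{$\K$-cellular} if it is a retract of a ring obtained from $\Sp$ by a possibly transfinite sequence of cell attachments with $K,T\in\K$. We say \emph{cellular} when $\K$ consists of all positive sequences.
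\end{dfn}

\begin{ex}
The cylinder of $T\times S^{d-1}\to T$ is $T\times D^d$. Taking $T=(G\times O(n))/P$ in degree $n\ge1$ gives the generating cofibrations of the $\Sp$-model structure on $G$-rings \cite[Section 5.4]{BDS}. So $\Sp$-cofibrant rings are cellular.

For a representation $R\neq0$ and a $G$-space $Z$, let $\Fr_RZ$ be the sequence $V\mapsto\bL(R,V)\times Z$, concentrated in the dimension of $R$. Then $\G\Fr_RZ$ is the free spectrum on $Z_+$ in level $R$. A ring is \emph{built on} a class of representations if we only use $T=\Fr_R(G/H)$ with $R$ in that class. Such a ring is $\Sp$-cofibrant. For trivial $G$ and all $R\ne0$ we get the \emph{$q$-cofibrant} rings.
\end{ex}

As in \cite[15.9]{MMSS} and \cite[Section 5.4]{BDS}, writing the cylinder as a bar construction gives
\begin{equation}\label{bar}
A'\cong|B_\bullet|,\qquad B_p=A\wedge\E\G(K^{\sqcup p}\sqcup T).
\end{equation}
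Here we use that realizations and filtered colimits of rings are formed in spectra. Since $\Sp$ is a wedge summand of every free ring, $A\to B_0$ and the latching maps of $B_\bullet$ are inclusions of wedge summands. In particular $A\to A'$ is a Hurewicz cofibration.

Call a functor from $G$-rings to spectra, possibly with a group action, \emph{admissible} if it commutes with the realizations \eqref{bar} and with colimits of sequences of cell attachments. Call it \emph{proper} if, moreover, it takes $A\to B_0$ to a Hurewicz cofibration and $B_\bullet$ to a simplicial spectrum whose latching maps are Hurewicz cofibrations. A functor of the underlying spectrum is proper if it is \emph{exact}, meaning that it preserves wedges, smash products with spaces, and pushouts and transfinite composites along Hurewicz cofibrations.

\begin{lem}\label{induction}
Let $\theta\colon F\to F'$ be a natural transformation of admissible functors. If $\theta$ is an isomorphism on $\E\G K$ for all $K\in\K$, then it is an isomorphism on all $\K$-cellular rings. If $F$ and $F'$ are proper, the same holds for stable equivalences.
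\end{lem}
\begin{proof}
Let $(A_\alpha)$ be a sequence of cell attachments starting at $\Sp$. We prove the claim for $A_\alpha\wedge\E\G K'$, for all $K'\in\K$ at once, by induction on $\alpha$. The case $\alpha=0$ is the hypothesis. By \eqref{bar}, $A_{\alpha+1}\wedge\E\G K'$ is the realization of a bar construction with terms $A_\alpha\wedge\E\G(K'\sqcup K^{\sqcup p}\sqcup T)$, and the claim holds for each of these. Isomorphisms pass to the realization and to colimits at limit ordinals. So do stable equivalences in the proper case, since the skeleton filtrations and the colimits are then along Hurewicz cofibrations. Finally take $K'=\emptyset$ and pass to retracts.
\end{proof}

\begin{dfn}
For a $\Gamma$-ring $A$, the \emph{twisted smash power} $X\otimes_QA$ is the $G$-ring of $Q$-orbits of $\bigwedge_XA$, formed in rings.
\end{dfn}

It comes with a continuous family of ring maps $i_x\colon A\to X\otimes_QA$, $x\in X$, satisfying $i_{\gamma x}\gamma=g\,i_x$ for $\gamma=(g,q)\in\Gamma$. The functor $X\otimes_Q-$ preserves colimits and tensors, and
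\[X\otimes_Q\E\G K=\E\G(X\times_QK).\]
Hence it preserves cell attachments and their bar constructions. If $H\le G$ and $(g,h)\in G\times H$ acts on $G$ by $x\mapsto gxh^{-1}$, then $\Nm_H^GA=G\otimes_HA$ is the left adjoint of restriction from $G$-rings to $H$-rings.

\section{Fixed Points}\label{sec:fix}

We recall the geometric fixed points of Mandell and May \cite[V.4]{MM} and construct the norm. We then compute geometric fixed points of semi-free spectra, of free rings and of orbits.

\subsection*{Geometric fixed points and the norm}

If $W$ is an $L$-representation, we always give $W^L$ \emph{the inner product of $W$ divided by $|\pi_0L|$}.

\begin{dfn}
The \emph{geometric fixed points} of an $L$-spectrum $E$ are
\[\Phi^LE=\int^W\bO(W^L,-)\wedge E(W)^L ,\]
where the coend is over $L$-representations with morphism spaces $\bO(W,W')^L$. We write $[e]\in\Phi^LE(W^L)$ for the image of $e\in E(W)^L$.
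\end{dfn}

\begin{rem}
Our normalization changes the usual functor by the automorphism $E\mapsto E^{(|\pi_0L|)}$. It is needed because the diagonal $V\to V^{\oplus n}$ multiplies lengths by $\sqrt n$. The construction in \cite[Definition 5.1.1]{BDS} treats the diagonal as an isometry, and we read the results of that paper with the normalization that makes it one.
\end{rem}

A map $\Phi^LE\to E'$ is the same as a natural family of maps $E(W)^L\to E'(W^L)$. The functor $\Phi^L$ is continuous, and it is lax symmetric monoidal by $[e][e']=[ee']$. It is exact and commutes with filtered colimits of levelwise closed embeddings, because the same is true of fixed points of spaces \cite[III.1.6]{MM}.

If $E$ is a $\Gamma$-spectrum and $L\le\Gamma$, then $\gamma\in\Gamma$ induces a conjugation $c_\gamma\colon\Phi^LE\to\Phi^{\gamma L\gamma^{-1}}E$. It is given by acting with $\gamma$ on $E$ and letting $\gamma l\gamma^{-1}$ act on $W$ as $l$ did. For $\gamma\in L$ it is the identity.

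\begin{lem}\label{final}
Let $L$ be a normal subgroup of a group $\Gamma$.
\begin{enumerate}
\item Every $L$-representation $W$ has an $L$-embedding $j\colon W\to V$ into a $\Gamma$-representation with $j^L$ bijective. That is, $L$ is orthogonally final.
\item For a $\Gamma$-spectrum $E$, the coend $\Phi^LE$ may be formed using $\Gamma$-representations only. Hence the $c_\gamma$ form a continuous action of $\Gamma/L$, and it is the action of \cite{MM,BDS}.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $W-W^L$ in a $\Gamma$-representation $V_0$ \cite[III.4.5]{BtD}. The image is orthogonal to $V_0^L$, which is $\Gamma$-invariant since $L$ is normal. So we can take $V=W^L\oplus(V_0-V_0^L)$, with trivial action on the first summand.

The second part follows from the first by \cite[Section 4.3]{BDS}; see also \cite[Section 4]{DMPSW}. Here is the argument. A natural family $f_V$ given on $\Gamma$-representations can only be extended by $f_W=(j^L)_*^{-1}f_Vj_*$. Let $\omega=(h,w)\in\bO(W,W')^L$, and choose $j\colon W\to V$ and $j'\colon W'\to V'$ as in the first part. Let $j''\colon V'\to V''=V'\oplus(V-V^L)$ be the inclusion. Let $\omega'\colon V\to V''$ have vector $j'w$, and be $j'hj^{-1}$ on $jW$ and the inclusion into the second summand on $V-jW$. Then $\omega'j=j''j'\omega$. This shows that $f_W$ is independent of $j$ (take $\omega=\mathrm{id}$) and natural.
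\end{proof}

The next construction is the diagonal of \cite{HHR,BDS} followed by multiplication.

\begin{con}
Let $H\lef L$ and let $A$ be an $L$-ring. For an $H$-representation $W$, let $\Ind W$ be the orthogonal sum of the subspaces $l\otimes W$, $lH\in L/H$. Since $[L:H]=|\pi_0L|/|\pi_0H|$, the map
\[\delta\colon W^H\to(\Ind W)^L,\qquad w\mapsto\textstyle\sum_{lH}l\otimes w\]
is an isometric isomorphism. For $a\in A(W)^H$, the element $la\in A(l\otimes W)$ depends only on $lH$, and the product of these elements lies in $A(\Ind W)^L$. The \emph{norm} is
\[\nu_H^L\colon\Phi^HA\to\Phi^LA,\qquad[a]\mapsto\delta^{-1}_*\big[\textstyle\prod_{lH}la\big].\]
It is well defined because $\prod l\big((f,w)_*a\big)=(\Ind f,\delta w)_*\prod la$. It is a ring map because $A$ is commutative. The formula also shows that norms are natural in $A$, transitive, and compatible with conjugation.
\end{con}

\subsection*{Free rings and orbits}

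For an $L$-sequence $K$, let $\phi^LK(V)$ be the space of isomorphism classes of triples consisting of an $L$-representation $W$, a point $k\in K(W)^L$ and an isometric isomorphism $W^L\cong V$. Thus
\[\phi^LK(V)=\coprod_{[W],\ \dim W^L=\dim V}\bL(W^L,V)\times_{O(W)^L}K(W)^L ,\]
where $O(W)^L$ is the group of $L$-linear isometries. We write $[W,k]$ when $V=W^L$ and the isomorphism is the identity. There are conjugations $c_\gamma$ as before.

\begin{lem}\label{semifree}
The map $\G\phi^LK\to\Phi^L\G K$ given by $[W,k]\mapsto[k]$ is an isomorphism.
\end{lem}
\begin{proof}
A triple $(V,k,w)\in\G K(W)$ is fixed exactly when $V$ is a subrepresentation and $k$ and $w$ are fixed. So
\begin{equation}\label{fixG}
\bigvee_{[V]}\bO(V,W)^L\wedge_{O(V)^L}K(V)^L_+\longrightarrow\G K(W)^L
\end{equation}
is a continuous bijection. For compact $K$ both sides are compact, since $W$ has finitely many subrepresentations up to isomorphism. By Remark~\ref{compact} it is a homeomorphism for all $K$. The coend defining $\Phi^L$ preserves colimits and takes $\bO(V,-)^L$ to $\bO(V^L,-)$, which gives the result.
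\end{proof}

Put $\sigma^LK=\big(\coprod_{H\lef L}\phi^HK\big)/L$, where $L$ acts by conjugation. For calculations of the following kind with free spectra, compare \cite[Section 4]{Wim} and \cite[V.2.4]{BM1}.

\begin{prop}\label{sym}
If $K$ is a positive $L$-sequence, the composites
\[\G\phi^HK\cong\Phi^H\G K\to\Phi^H\E\G K\xrightarrow{\nu}\Phi^L\E\G K\]
induce an isomorphism of rings $\E\G\sigma^LK\cong\Phi^L\E\G K$.
\end{prop}
\begin{proof}
By Lemma~\ref{semifree}, the map is $\G$ applied to a map of commutative monoids $\Sym\sigma^LK\to\phi^L\Sym K$. It sends $[U,k]\in\phi^HK$ to the configuration $\{(l\otimes U,lk)\}_{lH}$ in $\Ind U$, together with the isomorphism $\delta^{-1}$.

We describe the inverse function. A point of $\phi^L\Sym K(V)$ is represented by a representation $W$, an $L$-invariant configuration $S$ in $W$ and an isomorphism $j\colon W^L\cong V$. As $K$ is positive, $S$ is a finite $L$-set. Let $S_1,\dots,S_r$ be its orbits and let $W_i$ be the sum of the subspaces in $S_i$. Then $V$ is the orthogonal sum of the $V_i=j(W_i^L)$. Choose $(U_i,k_i)\in S_i$ and let $H_i$ be its stabilizer. Then $W_i=\Ind_{H_i}^LU_i$ and $k_i\in K(U_i)^{H_i}$, so $(U_i,k_i,j\delta)$ defines a point $y_i\in\phi^{H_i}K(V_i)$. Another choice in $S_i$ replaces $y_i$ by a conjugate. The unordered tuple of the $(V_i,y_i)$ is therefore a well defined point of $\Sym\sigma^LK(V)$, and the two constructions are mutually inverse.

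For the topology, assume that $K$ is compact. Source and target split as disjoint unions according to the class $[W]$. Each summand of the target is compact. The corresponding summand of the source is a continuous image of a compact space, because $W$ can be written as a sum of non-zero representations $\Ind_H^LU$ in only finitely many ways, up to isomorphism of the $U$. So the bijection is a homeomorphism.
\end{proof}

\begin{cor}\label{attach}
Let $A$ be a cellular $L$-ring and let $A'$ arise from $A$ by attaching cells along a map $K\to T$ of positive sequences. Then $\Phi^LA'$ arises from $\Phi^LA$ by attaching cells along $\sigma^LK\to\sigma^LT$.
\end{cor}
\begin{proof}
For positive $K'$, consider $\Phi^LA\wedge\Phi^L\E\G K'\to\Phi^L(A\wedge\E\G K')$. If $A$ is free on a positive sequence, this is an isomorphism by Proposition~\ref{sym}, since $\sigma^L$ preserves coproducts. By Lemma~\ref{induction} it is an isomorphism for all cellular $A$. Thus $\Phi^L$ takes the bar construction \eqref{bar} to the one for $\Phi^LA$ and $\sigma^LK\to\sigma^LT$.
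\end{proof}

The last two results of this section are a form of the standard description of fixed points in a free quotient, cf.\ \cite[Appendix B]{Sch}.

\begin{lem}\label{finite}
If $X$ is compact, the groups $L\in\F$ with $X^L\ne\emptyset$ fall into finitely many $Q$-conjugacy classes.
\end{lem}
\begin{proof}
Fix $H\lef N$ and let $X'\subseteq X$ be the preimage of $(X_Q)^H$. For $x\in X'$ define a homomorphism $\alpha_x\colon H\to Q$ by $(h,\alpha_x(h))x=x$. The groups in question with $\bar L=H$ are the graphs of the $\alpha_x$. The map $X'\times H\to Q$ has closed graph and so is continuous. Sufficiently close homomorphisms of compact Lie groups are conjugate \cite[Lemma 38.1]{CF}. So the conjugacy class of $\alpha_x$ is locally constant on the compact space $X'$.
\end{proof}

\begin{prop}\label{orbits}
For a $\Gamma$-sequence $K$ and $H\lef N$, the map
\[\Big(\coprod_{L\in\F,\ \bar L=H}X^L\times\phi^LK\Big)\Big/Q\longrightarrow\phi^H(X\times_QK),\qquad(x,[W,k])\mapsto[W,[x,k]]\]
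is an isomorphism.
\end{prop}
\begin{proof}
Fix an $H$-representation $W$. Since $Q$ acts freely on $X$, a point $[x,k]$ of $X\times_QK(W)$ is $H$-fixed exactly when $(x,k)$ is fixed by some $L$ with $\bar L=H$, and this $L$ is unique. So
\[\Big(\coprod_{\bar L=H}X^L\times K(W)^L\Big)\Big/Q\longrightarrow(X\times_QK(W))^H\]
is a continuous bijection. If $X$ and $K$ are compact, both sides are compact by Lemma~\ref{finite}. By Remark~\ref{compact} the map is always a homeomorphism. Now apply $\bL(W^H,V)\times_{O(W)^H}-$ and sum over $[W]$.
\end{proof}

\section{The Geometric Diagonal}\label{sec:diag}

We can now define the geometric diagonal in general and prove that it is an isomorphism.

\begin{dfn}\label{defD}
For a $\Gamma$-ring $A$, let
\[D(X,A)=\int^{\tN/L,\ L\in\F}\textstyle\bigwedge_{X^L}\Phi^LA\]
be the ring with the following universal property. A ring map $D(X,A)\to B$ is a collection of continuous maps $X^L\to\Com(\Phi^LA,B)$, $x\mapsto f_{L,x}$, for $L\in\F$, such that
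\begin{itemize}
\item[(D1)] $f_{\gamma L\gamma^{-1},\gamma x}\circ c_\gamma=f_{L,x}$ for $\gamma\in\tN$ and $x\in X^L$;
\item[(D2)] $f_{L',x}\circ\nu_L^{L'}=f_{L,x}$ for $L\le L'$ in $\F$ and $x\in X^{L'}$.
\end{itemize}
The \emph{geometric diagonal} $\Delta\colon D(X,A)\to\Phi^N(X\otimes_QA)$ is given by the composites
\[\Delta_{L,x}\colon\Phi^LA\xrightarrow{\Phi^L(i_x)}\Phi^{\bar L}(X\otimes_QA)\xrightarrow{\nu_{\bar L}^N}\Phi^N(X\otimes_QA).\]
\end{dfn}

The first map makes sense because $i_x$ is equivariant along $L\cong\bar L$ when $x\in X^L$. Condition (D2) holds by naturality and transitivity of the norm. For $\gamma=(g,q)\in\Gamma$ we have
\[\Delta_{\gamma L\gamma^{-1},\gamma x}\circ c_\gamma=c_g\circ\Delta_{L,x},\]
which gives (D1). The group $\Gamma$ acts on $D(X,A)$ through its action on the pairs $(L,x)$ and through the $c_\gamma$. The subgroup $\tN$ acts trivially, and the last formula says that $\Delta$ is $J$-equivariant. Continuity of the $J$-action on $D(X,A)$ will be a consequence of the theorem.

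\begin{thm}\label{main}
Let $G$ and $Q$ be compact Lie groups, $N$ a closed normal subgroup of $G$, and $X$ any $(G\times Q)$-space on which $Q$ acts freely. For every cellular $(G\times Q)$-ring $A$, and in particular for every $\Sp$-cofibrant one, the geometric diagonal
\[\Delta\colon\int^{\tN/L,\ L\in\F}\textstyle\bigwedge_{X^L}\Phi^LA\longrightarrow\Phi^N(X\otimes_QA)\]
is an isomorphism of $G/N$-rings. It is natural in $X$ and $A$.
\end{thm}
\begin{proof}
It suffices to show that $\Delta$ is an isomorphism of underlying spectra. The target is an admissible functor of $A$, because $X\otimes_Q-$ preserves cell attachments and $\Phi^N$ is exact. The source is admissible because each $\Phi^L$ is, and colimits and tensors of rings commute with each other. By Lemma~\ref{induction} we may assume that $A=\E\G K$ with $K$ positive.

By Proposition~\ref{sym}, a ring map $f_{L',x}\colon\Phi^{L'}A\to B$ is the same as an $L'$-invariant family of maps of sequences
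\[g_{L,L',x}\colon\phi^LK\to B,\qquad L\lef L',\]
namely the restrictions of the $f_{L',x}\circ\nu_L^{L'}$. All these $L$ belong to $\F$. By transitivity of the norm, (D2) is equivalent to $g_{L,L',x}=g_{L,L,x}$ for all $L\le L'$ and $x\in X^{L'}$. Condition (D1) then says that the family $g_{L,L,x}$ is $\tN$-invariant, and this implies the required $L'$-invariance for $x\in X^{L'}$. Therefore
\[D(X,A)=\E\G M,\qquad M=\Big(\coprod_{L\in\F}X^L\times\phi^LK\Big)\Big/\tN .\]
On the other side, Proposition~\ref{sym} gives
\[\Phi^N(X\otimes_QA)=\Phi^N\E\G(X\times_QK)\cong\E\G\sigma^N(X\times_QK).\]
By definition, $\Delta$ sends the generator $(x,[W,k])$ to $\nu_{\bar L}^N[W,[x,k]]$, which is the generator $[W,[x,k]]$ of the right hand side. So $\Delta$ is $\E\G$ applied to a map $M\to\sigma^N(X\times_QK)$. This map is obtained from the isomorphisms of Proposition~\ref{orbits} by summing over $H$ and taking $N$-orbits, so it is an isomorphism.
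\end{proof}

The first special case is \cite[Theorem 6.3.7]{BDS} without its hypotheses on $G$ and $N$.

\begin{cor}\label{free}
Let $A$ be a cellular ring with trivial action, and let $X$ be a $G$-space on which $N$ acts freely. If $N$ is finite, $\Delta$ is an isomorphism of $G/N$-rings
\[\textstyle\bigwedge_{X_N}A\cong\Phi^N\bigwedge_XA .\]
If $N$ has positive dimension, the unit $\Sp\to\Phi^N\bigwedge_XA$ is an isomorphism.
\end{cor}
\begin{proof}
Take $Q=1$. Only $L=1$ can have fixed points in $X$, and it belongs to $\F$ exactly when $N$ is finite. In that case $\Phi^1A=A$, and (D1) says that $x\mapsto f_{1,x}$ factors through $X_N$.
\end{proof}

On the smash factor indexed by an orbit, this isomorphism is given by the formula of \cite[Definition 5.1.1]{BDS}. A ring map out of $\bigwedge_{X_N}A$ is determined by these restrictions, so $\Delta$ extends their diagonal.

\begin{cor}\label{norms}
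Let $H\le G$ and let $A$ be a cellular $H$-ring. There is a natural isomorphism of $G/N$-rings
\[\Phi^N\Nm_H^GA\cong\begin{cases}\Nm_{HN/N}^{G/N}\Phi^{H\cap N}A&\text{if }H\cap N\lef N,\\ \Sp&\text{otherwise.}\end{cases}\]
\end{cor}
\begin{proof}
Take $Q=H$ and $X=G$, with $G$ acting trivially on $A$. The stabilizer of $x$ in $\tN$ is $L_x=\{(xhx^{-1},h)\mid h\in H\cap N\}$. If $H\cap N$ has infinite index in $N$, no $L\in\F$ has a fixed point and $D(X,A)=\Sp$.

Otherwise $L_x\in\F$, and the second projection identifies $\Phi^{L_x}A$ with $\Phi^{H\cap N}A$. A collection $f_{L,x}$ satisfying (D2) amounts to the maps $f_x=f_{L_x,x}\colon\Phi^{H\cap N}A\to B$. Condition (D1) becomes $f_{nxh^{-1}}\circ c_h=f_x$ for $n\in N$ and $h\in H$.

If $f_x$ is continuous in $x$, then so is $f_{L,x}=f_x\circ\nu_L^{L_x}$, since under our identification this norm does not depend on $x\in X^L$. For the converse, Lemma~\ref{finite} gives finitely many stabilizers $L_i$ such that $\coprod_i\tN\times X^{L_i}\to X$ is onto. This is a quotient map, as the spaces are compact. We have $L_x=L_i$ for $x\in X^{L_i}$, so $f$ is continuous on $X^{L_i}$, and by (D1) and Lemma~\ref{final} it is continuous on $X$.

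Hence ring maps $D(X,A)\to B$ are continuous $H$-maps $G/N\to\Com(\Phi^{H\cap N}A,B)$. This is the universal property of $\Nm_{HN/N}^{G/N}\Phi^{H\cap N}A$.
\end{proof}

\section{The Homotopy Type of the Geometric Fixed Points}\label{sec:htpy}

In this section we show that Theorem~\ref{main} computes derived functors. Here and in the next section, $X$ is a cell complex. We use Illman's theorem \cite{Ill} that a closed smooth manifold with a smooth action is an equivariant CW complex. It implies that cell complexes restrict to cell complexes over subgroups \cite[Section 1.2]{BDS}.

\subsection*{A homotopical model}

Let $U$ be the sum of countably many copies of each irreducible $G$-representation on which $N$ acts non-trivially. Then $U^N=0$. Choose an exhausting sequence $W_1\subseteq W_2\subseteq\dots$ of subrepresentations of $U$. For a $G$-spectrum $E$, define a $J$-spectrum by
\[\Psi^NE(V)=\colim_iE(V\oplus V\otimes W_i)^N ,\]
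where $(f,v)$ acts by $(f\oplus f\otimes W_i,v)$. The same formula holds when $V$ is a $J$-representation. This is a variant of the model $E(V\otimes\R[G])^G$ that Schwede uses for finite groups \cite{SchL}. The functor $\Psi^N$ is lax symmetric monoidal. Let $\Psi_h^N$ be defined in the same way using the mapping telescope. Both functors are exact, and there are natural maps of $J$-spectra
\begin{equation}\label{compare}
\Psi_h^NE\longrightarrow\Psi^NE\longrightarrow(\Phi^NE)^{(1/|\pi_0N|)} .
\end{equation}

By cofinality, the homotopy groups of $\Psi_h^NE$ are the geometric homotopy groups of Mandell and May. We use two facts about them from \cite[V.4.8--V.4.17]{MM}: they are invariant under stable equivalences, and the composite \eqref{compare} is a stable equivalence when $E$ is cofibrant in the model structure of \cite{MM}. So $\Psi_h^N$ represents the derived geometric fixed points.

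\begin{dfn}
A $G$-spectrum $E$ is \emph{$N$-correct} if the composite \eqref{compare} is a stable equivalence of $J$-spectra, that is, if $\Phi^NE$ represents the derived functor.
\end{dfn}

\begin{lem}\label{tel}
The map $\Psi_h^NE\to\Psi^NE$ is a stable equivalence if $E$ is semi-free or a cellular ring.
\end{lem}
\begin{proof}
For $E=\G K$ the colimit is along closed embeddings, since the maps $\bO(\R^n,W)\to\bO(\R^n,W')$ induced by inclusions are closed embeddings. Free rings on semi-free spectra are semi-free, so Lemma~\ref{induction} gives the other case.
\end{proof}

\begin{lem}\label{embed}
Let $p\colon\hat B\to B$ be a finite covering of compact $J$-spaces, and let $\xi$ be a Euclidean $G$-vector bundle over $\hat B$ with $\xi^N=0$. Let $P\to B$ be the bundle whose fiber over $b$ is $\prod_{p(b')=b}\bL(\xi_{b'},U)^N$. Then $P\to B$ is a fiberwise $J$-homotopy equivalence. In particular, it induces a $J$-homotopy equivalence on the Thom spaces of any $J$-vector bundle over $B$.
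\end{lem}
\begin{proof}
By \cite[Proposition 2.4]{Seg}, $\xi$ embeds in a trivial bundle $\hat B\times W$ for some $G$-representation $W$. By polar decomposition we may take the embedding to be isometric. It lands in $W-W^N$, which embeds in $U$, so we get an equivariant section $s$ of $P$. Write $U\cong U\otimes\R^\infty$, and let $\alpha$ and $\beta$ be the isometric embeddings of $U$ onto the even and the odd coordinates. Each is homotopic to the identity through equivariant isometric embeddings. For $e\in P$ over $b$, the path $\cos t\cdot\alpha e+\sin t\cdot\beta s(b)$ joins $\alpha e$ to $\beta s(b)$. Together these homotopies deform $P$ fiberwise onto the section.
\end{proof}

Call a $G$-sequence $K$ \emph{$N$-regular} if, for every $N$-representation $W$, the only element of $O(W)^N$ that fixes $W^N$ pointwise and also fixes a point of $K(W)^N$ is the identity. The following is a version of the criterion \cite[V.2.7]{BM1}.

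\begin{prop}\label{regular}
If $K$ is $N$-regular and each $K(\R^n)$ is compact, then $\G K$ is $N$-correct.
\end{prop}
\begin{proof}
Let $V$ be a $J$-representation with $V^J\neq0$, so that $V\otimes U\cong U$. By Lemma~\ref{tel} it suffices to show that the second map in \eqref{compare} is a $J$-homotopy equivalence at $V$.

For an $N$-representation $W$ with $W^N=0$, let $Z_W$ be the compact space of pairs $(V',k)$ with $V'\subseteq V$ and $k\in K(V'\oplus W)^N$. By \eqref{fixG} and Lemma~\ref{semifree}, our map is the map of Thom spaces of the bundle $V-V'$ induced by the projection
\[P=\coprod_{[W]}\bL(W,V\otimes U)^N\times_{O(W)^N}Z_W\longrightarrow\coprod_{[W]}Z_W/O(W)^N=B .\]
By regularity, $O(W)^N$ acts freely on $Z_W$. So the spaces $Z_W\times_{O(W)^N}W$ form a Euclidean vector bundle $\xi$ over $B$, and $P$ is the bundle with fibers $\bL(\xi_b,V\otimes U)^N$.

A point of $P$ is a triple $(V',W,k)$ with $W\subseteq V\otimes U$. The bundle $\xi$ is the quotient of the tautological $G$-vector bundle over $P$ by the relation of isomorphism, which $G$ respects. Thus $\xi$ is a $G$-vector bundle with $\xi^N=0$, and the action on $P$ is the induced one. The summands of $B$ are compact and open, so $B$ is a disjoint union of compact $J$-spaces. Apply Lemma~\ref{embed} to each of them.
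\end{proof}

\subsection*{Smash powers}

Call a non-zero $\Gamma$-representation $R$ \emph{large} if its restriction to each $L\in\F$ with $X^L\neq\emptyset$ contains $\R[\pi_0L]$. A $G$-representation whose restriction to $N$ contains $\R[\pi_0N]$ is large for every $X$.

\begin{lem}\label{replace}
Every $\Gamma$-ring receives a stable equivalence from a ring built on large representations. The functor $X\otimes_Q-$ preserves stable equivalences between $\Sp$-cofibrant rings.
\end{lem}
\begin{proof}
The small object argument gives a ring $A'$ built on large representations and a map $A'\to A$ such that $A'(R)^H\to A(R)^H$ is a weak equivalence for all large $R$ and all $H\le\Gamma$. Large representations are cofinal, so this is a stable equivalence.

The cells of $X$ have orbit types $\Gamma/L$ with $L\cap Q=1$, and $(\Gamma/L)_+\wedge_QE=G_+\wedge_LE$. Restriction and induction preserve $\Sp$-cofibrations by Illman's theorem, and they preserve stable equivalences \cite[Section 3.2]{Sch}. By induction over the cells, $X_+\wedge_Q-$ is left Quillen for the $\Sp$-model structures on spectra. Its right adjoint underlies the right adjoint of $X\otimes_Q-$, and fibrations and weak equivalences of rings are detected on spectra \cite[Section 5.4]{BDS}. So $X\otimes_Q-$ is left Quillen.
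\end{proof}

\begin{thm}\label{derived}
Let $X$ be a $\Gamma$-cell complex on which $Q$ acts freely. Assume that either
\begin{itemize}
\item[(a)] $\tN$ acts freely on $X$ and $A$ is $\Sp$-cofibrant, or
\item[(b)] $A$ is built on large representations.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $X\otimes_QA$ is $N$-correct. Thus $D(X,A)$ is its derived geometric fixed point spectrum, as a genuine $G/N$-spectrum.
\item If $L\in\F$ and $X^L\neq\emptyset$, then $A$ is $L$-correct as an $N_\Gamma(L)$-spectrum, and $\Phi^LA$ is an $\Sp$-cofibrant $N_\Gamma(L)/L$-ring.
\item The underlying ring of $D(X,A)$ is a homotopy coend. It is obtained from $\Sp$ by one pushout along the cofibration $\bigwedge_{S^{d-1}}\Phi^LA\to\bigwedge_{D^d}\Phi^LA$ for each $\tN$-cell $\tN/L\times D^d$ of $X$ with $L\in\F$.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, Lemma~\ref{induction} lets us assume that $A=\E\G K$. Here $K$ is a coproduct of compact positive sequences, which in case (b) have the form $\Fr_RZ$ with $R$ large and $Z$ compact. All terms of \eqref{compare} are unions along closed embeddings over the finite subcomplexes of $X$ and the finite subcoproducts of $K$. As for cell complexes, a compact subset lies in a finite stage. So we may assume that $X$ and $K$ are compact. By Proposition~\ref{regular} it remains to show that $\Sym(X\times_QK)$ is $N$-regular.

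Let $S$ be an $N$-invariant configuration in $W$, and let $u\in O(W)^N$ preserve $S$ and fix $W^N$ pointwise. Fix $s=(V,[x,k])\in S$. We show that $u$ is the identity on $V$. Let $H\le N$ be the stabilizer of $s$, and let $L\in\F$ be the group with $\bar L=H$ that fixes $(x,k)$. In case (a) we have $H=1$. In case (b) we have $k=(\psi,z)$ with $\psi\colon R\to V$ an $L$-isomorphism. In both cases $V^H\neq0$.

The sum of the subspaces in the orbit $Ns$ therefore contains a non-zero vector of $W^N$. As $u$ fixes this vector and permutes the orbits, $us=ns$ for some $n\in N$. The isometry $v=n^{-1}u$ preserves $V$ and fixes $W^N$ pointwise. Orthogonal projection to $V$ maps $W^N$ onto $V^H$, so $v$ fixes $V^H$ pointwise. Comparing the labels of $us$ and $ns$, we find $\gamma=(n,q)\in\tN$ with
\[\gamma x=x,\qquad\gamma k=v_*k ,\]
where $\gamma$ acts on the sequence $K$ only and $v$ is restricted to $V$.

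In case (a) we get $\gamma=1$, so $u=v$, and this is the identity on $V^H=V$. In case (b) we get $v\psi=\psi\gamma^{-1}$, so $\gamma$ fixes $R^L$ pointwise. The stabilizer $L'$ of $x$ in $\tN$ belongs to $\F$ and contains $L$ and $\gamma$. Since $R$ contains $\R[\pi_0L']$, it has a vector whose stabilizer in $L'$ is exactly $L$. Hence $\gamma\in L$. Then $\psi\gamma^{-1}=n^{-1}\psi$, so $u=nv$ is the identity on $V$. This proves the first part.

The second part is trivial in case (a), where $L=1$. In case (b), correctness follows from the argument just given, with $(G,N,Q,X)$ replaced by $(N_\Gamma(L),L,1,*)$. By Corollary~\ref{attach}, $\Phi^LA$ is a retract of a ring built by attaching cells along maps $\sigma^LT\times S^{d-1}\to\sigma^LT$, where $T=\Fr_RZ$ and $Z$ is a $\Gamma$-orbit. Now
\[\sigma^LT=\Big(\coprod_{H\lef L}\Fr_{R^H}Z^H\Big)\Big/L .\]
This is positive because $R^H\ne0$. In degree $n$ it is the $L$-orbit space of a closed smooth $N_\Gamma(L)\times O(n)$-manifold, and so it is an $N_\Gamma(L)/L\times O(n)$-CW complex. Thus the cell attachments are $\Sp$-cofibrations.

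For the third part, conjugations and norms make $\tN/L\mapsto\Phi^LA$ a functor on the orbits with $L\in\F$. It is continuous by Lemma~\ref{final}, since the mapping space $(\tN/L')^L$ is a finite union of orbits of the normalizer of $L$. Conditions (D1) and (D2) describe its coend with $\tN/L\mapsto X^L$. A cell $\tN/L'\times D^d$ of $X$ has $L'\cap Q=1$. If $L'\in\F$, it contributes a representable cell to the latter functor. If $L'\notin\F$, it has no fixed points under any $L\in\F$. So the weight is a cell complex of representable functors, and by the second part the diagram is cofibrant at the objects that occur. The Yoneda lemma gives the pushouts in the statement.
\end{proof}

\begin{cor}
Corollaries~\ref{free} and~\ref{norms} also hold for the derived functors, as equivalences of genuine $G/N$-rings.
\end{cor}
\begin{proof}
For Corollary~\ref{free} use case (a). For Corollary~\ref{norms}, replace $A$ by a ring built on $H$-representations that contain $\R[\pi_0(H\cap N)]$. These are large for $X=G$, so $\Nm_H^GA$ is $N$-correct. By the theorem applied to $(H,H\cap N,1,*)$, the ring $\Phi^{H\cap N}A$ is correct and $\Sp$-cofibrant. By the proof of Lemma~\ref{replace}, both norms are then derived.
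\end{proof}

\begin{ex}
For arbitrary closed subgroups $H$ and $P$ of $G$, the third part gives a double coset formula for the derived $\Phi^P\Nm_H^GA$. Choose a $P$-cell structure on $G/H$. A cell through $xH$ whose isotropy group $L$ has finite index in $P$ contributes $\Phi^{x^{-1}Lx}A$, and the other cells contribute nothing. If $G=O(2)$ and $H=P$ is generated by a reflection, there are two fixed points and one free $1$-cell. We get $\Phi^HA\wedge_A\Phi^HA$, the known formula for real topological Hochschild homology \cite{DMPR}.
\end{ex}

\section{Smash Powers over Arbitrary $G$-Spaces}\label{sec:power}

We return to the setting of \cite{BDS}, where $Q=1$ and $G$ acts trivially on $A$, but we let $X$ be any $G$-cell complex. We show that the derived geometric fixed points are again a smash power of $A$.

For a finite transitive $N$-set $S$, give $\R^S$ the inner product $|S|^{-1}\sum_sa(s)b(s)$, and let $\R_0^S$ be the orthogonal complement of the constant functions.

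\begin{dfn}
Let $Y_n$ be the space of isomorphism classes of triples $(S,x,e)$, where $S$ is a transitive $N$-set with $n$ elements, $x\colon S\to X$ is an $N$-map and $e\in\bL(\R^S_0,U)^N$. Put $Y=\coprod_nY_n$.
\end{dfn}

The space $Y_n$ is an open and closed invariant subspace of $\big((X^n\times\bL(\R^n_0,U))/\Sigma_n\big)^N$, and so it is a $J$-space. The group $\Aut(S)$ acts freely on the contractible space $\bL(\R_0^S,U)^N$. So, forgetting the action,
\[Y\simeq\coprod_{(H),\ H\lef N}(X^H)_{h\Aut(N/H)} .\]

Let $(S,x,e)\in Y_n$ and $a\in A(V_{1/n})$. The product $\prod_{s\in S}i_{x(s)}(a)$ is an $N$-fixed point of $\bigwedge_XA$ in level
\[\textstyle\bigoplus_SV_{1/n}=V\otimes\R^S=V\oplus V\otimes\R_0^S .\]
Pushing it forward along $e$ gives a point of $\Psi^N(\bigwedge_XA)(V)$. As for the norm, this defines a ring map $A^{(1/n)}\to\Psi^N\bigwedge_XA$. It depends continuously and equivariantly on $(S,x,e)$, so we obtain a natural map of $J$-rings
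\[\theta\colon\textstyle\bigwedge_n\bigwedge_{Y_n}A^{(1/n)}\longrightarrow\Psi^N\bigwedge_XA .\]

\begin{thm}\label{power}
Let $X$ be a $G$-cell complex and $A$ a $q$-cofibrant ring. Then $\theta$ is a stable equivalence of $G/N$-rings, and its source is homotopy equivalent as a $G/N$-ring to $\bigwedge_YA$. Hence the derived geometric $N$-fixed points of $\bigwedge_XA$ are equivalent to $\bigwedge_YA$ as a genuine $G/N$-ring.
\end{thm}
\begin{proof}
Source and target of $\theta$ are proper functors of $A$. As in the proof of Theorem~\ref{derived}, we may assume that $X$ is compact and that $A=\E\G K$, where $K$ is a compact positive sequence with trivial $G$-action and each $O(m)$ acts freely on $K(\R^m)$. Let $V$ be a $J$-representation with $V^J\neq0$. We show that $\theta$ is a weak $J$-equivalence at $V$.

Consider finite families $(V_i,k_i,S_i,x_i)_i$ in which the $V_i\subseteq V$ are pairwise orthogonal, $S_i$ is a finite transitive $N$-set, $k_i\in K((V_i)_{1/|S_i|})$, and $x_i\colon S_i\to X$ is an $N$-map. Let $P_1$ be the space of isomorphism classes of such families together with embeddings $e_i\in\bL(\R_0^{S_i},U)^N$. Let $P_2$ be defined in the same way using a single embedding
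\[\textstyle\epsilon\in\bL\big(\bigoplus_iV_i\otimes\R_0^{S_i},V\otimes U\big)^N,\]
and let $P_{12}$ be defined using both the $e_i$ and $\epsilon$.

The source of $\theta$ at $V$ is the Thom space of $V-\bigoplus V_i$ over $P_1$. The target is the corresponding Thom space over $P_2$. To see this, split an $N$-invariant configuration of subspaces of $V\oplus V\otimes U$ into orbits $S_i$. The stabilizer of a member fixes its label in $K$, and so by freeness it acts trivially on the subspace. The sum over the orbit is therefore canonically $V_i\otimes\R^{S_i}$, where $V_i\subseteq V$ is its fixed subspace. The rest of the sum gives $\epsilon$. This bijection is a homeomorphism, since both sides become compact when $U$ is replaced by a term $W_j$ of the exhausting sequence.

The map $\theta$ is induced by the section $P_1\to P_{12}$ with $\epsilon=\bigoplus_i\mathrm{incl}\otimes e_i$, followed by the projection $P_{12}\to P_2$. Since $V_i\neq0$ and $\Aut(S_i)$ acts faithfully on $\R_0^{S_i}$, the data defining a point of $P_1$ or $P_2$ have no automorphisms. So $\bigoplus_iV_i\otimes\R_0^{S_i}$ is a $G$-vector bundle over $P_1$. Likewise, $\R_0^{S_i}$ is a $G$-vector bundle over the finite covering of $P_2$ given by choosing an index $i$. Both projections from $P_{12}$ are thus bundles of the kind in Lemma~\ref{embed}, over increasing unions of compact $J$-spaces. Both induce weak $J$-equivalences of Thom spaces, and hence so does $\theta$.

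It remains to show that $A$ and $A^{(c)}$ are homotopy equivalent rings. Let $I$ be the closed interval between $1$ and $c$. Let $A^I(V)$ be the space of paths $I\to A(V)$, on which $(f,v)$ acts at time $t$ by $(f,\sqrt t\,v)$. This is a ring under pointwise multiplication. Evaluation at the end points gives ring maps $A\leftarrow A^I\to A^{(c)}$, and these are levelwise acyclic Serre fibrations. They therefore induce bijections on homotopy classes of ring maps out of any $q$-cofibrant ring. Both $A$ and $A^{(c)}$ are $q$-cofibrant, so they are homotopy equivalent by the Yoneda lemma. The last sentence of the theorem follows from Lemma~\ref{tel}.
\end{proof}

\section{Other Ground Rings and the Role of Cofibrancy}\label{sec:after}

In \cite[Section 6.4]{BDS} a geometric diagonal for the relative smash power
\[\textstyle\bigwedge_X^RA=R\wedge_{\bigwedge_XR}\bigwedge_XA\]
is constructed from a suitable ring map $R\to\Phi^NR$, and it is left open when it is an isomorphism. The norm $\nu_1^N$ always supplies such a map, and the question then has the following answer.

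\begin{cor}
Let $N$ be finite and act freely on the $G$-space $X$. Let $R\to A$ be an $\Sp$-cofibration of $\Sp$-cofibrant rings with trivial action. Then there is a natural isomorphism of $G/N$-rings
\[\textstyle\Phi^N\bigwedge_X^RA\cong\Phi^NR\wedge_R\bigwedge_{X_N}^RA ,\]
where $\Phi^NR$ is an $R$-algebra through $\nu_1^N$. In particular, the diagonal $\bigwedge_{X_N}^RA\to\Phi^N\bigwedge_X^RA$ is an isomorphism for all such $A$ if and only if $\nu_1^N\colon R\to\Phi^NR$ is one.
\end{cor}
\begin{proof}
Up to retracts, $\bigwedge_XR\to\bigwedge_XA$ is a sequence of cell attachments, and $R\to\bigwedge_X^RA$ is its cobase change. By Corollary~\ref{attach}, $\Phi^N$ preserves this pushout. Corollary~\ref{free} identifies the result with $\Phi^NR\wedge_{\bigwedge_{X_N}R}\bigwedge_{X_N}A$. The map $\bigwedge_{X_N}R\to\Phi^NR$ is $\nu_1^N$ on each smash factor, which gives the formula. For the ``only if'' statement take $A=R$.
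\end{proof}

Finally, the hypotheses on $A$ in Theorems~\ref{main} and~\ref{derived} cannot simply be omitted.

\begin{ex}\label{counter}
Let $A$ be the quotient ring of $\Sp$ with $A(0)=S^0$ and $A(V)=*$ for $V\neq0$. Let $X=G=N$ be the group of order two. Then $\bigwedge_XA=A$. The inclusion of $0$ into the sign representation is an isomorphism on fixed points and takes the unit of $A$ to the base point. So $\Phi^N\bigwedge_XA=*$, and $\Delta\colon A\to\Phi^N\bigwedge_XA$ is not an isomorphism.
\end{ex}

\begin{ex}
Let $G=N$ have order two, let $X$ be a point and let $A=\E\G\Fr_\R(*)$, with trivial action. By Proposition~\ref{sym}, $\Phi^NA$ is free on $\G\Fr_\R(*\sqcup*)$. By Theorem~\ref{power}, the derived geometric fixed points are free on $\G\Fr_\R(*\sqcup BN)$. The comparison map collapses $BN$, so $A$ is $q$-cofibrant but not $N$-correct. Failures of this kind are noted in \cite{ABGHLM,BM1}.
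\end{ex}

\end{document}
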